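# Phase Space and Uniqueness of the Scaling Limit in Algebraic Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local net on a separable Hilbert space is shown to have a degenerate short distance (scaling) limit unless it satisfies a compactness condition uniformly at small scales. Compactness and separability of a unique scaling limit, which have so far been assumed, are therefore automatic. If only sequences of scales are admitted, the situation changes: for an explicit net in four dimensions, uniqueness of the limit is equivalent to the continuum hypothesis. The Schwinger model and every theory of infinitely many free scalar fields in four dimensions belong to the degenerate class.

## 1 Introduction

The method of scaling algebras of Buchholz and Verch [2] attaches to any net of observables a family of short distance limit theories. The scaling limit is called *classical* if all members of the family are trivial, *quantum* if they are non-trivial and mutually isomorphic, and *degenerate* otherwise. In his survey [1], Buchholz named theories which strongly violate phase space conditions as candidates for the degenerate class. He asked how the phase space properties of a theory are related to the nature of its limit.

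In earlier work, phase space conditions enter as hypotheses. A dilation invariant theory coincides with its scaling limit if it satisfies the Haag–Swieca compactness criterion [7], see [2, Sec. 5]. A quantum scaling limit is accordingly known to be a fixed point provided it satisfies this criterion [1]. Buchholz [4] gave a necessary condition and a stronger sufficient condition for the criterion to hold in all limits. Bostelmann, D'Antoni and Morsella [5] analyzed unique limits under a separability assumption, which they derived from a uniform compactness condition. They obtained a continuous dilation group in the pure limit theories for the narrower class of "convergent" limits. A recent reformulation of the method by bundles of C\*-algebras is given in [6].

We prove an implication in the opposite direction: *uniqueness of the scaling limit forces compactness.* Any violation of compactness at small scales, however mild, makes the limit degenerate (Theorem 1). This confirms Buchholz's expectation and removes the phase space hypothesis from the fixed point theorem (Theorem 2). The proof uses limit points that do not come from sequences of scales, and Theorem 3 shows that this cannot be avoided within the usual axioms of set theory.

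Our assumptions are those of [1], together with separability.

1. (Locality) $\mathcal O\to\mathcal A(\mathcal O)$ is an isotonous net of unital C\*-algebras over the open bounded regions of Minkowski space $\mathbb R^d$, $d\ge2$. It acts on a separable Hilbert space $\mathcal H$, and algebras of spacelike separated regions commute. We put $\mathcal R(\mathcal O)=\mathcal A(\mathcal O)''$ and mark unit balls by a subscript 1.

2. (Covariance) There is a continuous unitary representation $U$ of the Poincaré group $\mathcal P=\mathcal P_+^\uparrow$ such that $\alpha_g=\operatorname{Ad}U(g)$ maps $\mathcal A(\mathcal O)$ onto $\mathcal A(g\mathcal O)$. The functions $g\mapsto\alpha_g(A)$ are norm continuous.

3. (Vacuum) $U$ satisfies the spectrum condition and leaves a cyclic unit vector $\Omega$ invariant. The Hamiltonian is denoted by $H$.

Where explicitly stated, we also assume *modular covariance*: the modular group of each wedge algebra is given by the corresponding boosts, as in [8].

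One standard fact will be used repeatedly. For local $B$, a vector orthogonal to $U(x)B\Omega$ for an open set of $x$ is orthogonal to $B\Omega$, by the spectrum condition. Hence:

**(RS)** The vectors $B\Omega$ with $B$ localized spacelike to $\mathcal O$ are total. So $\Omega$ is separating for $\mathcal R(\mathcal O)$, and a bounded net in $\mathcal R(\mathcal O)$ converges strongly if it converges on $\Omega$.

This fact does not depend on separability and holds in the limit theories as well.

## 2 Scaling limits and phase space

For $g=(\Lambda,x)$ put $g_\lambda=(\Lambda,\lambda x)$, $U_\lambda(g)=U(g_\lambda)$ and $\alpha^\lambda_g=\alpha_{g_\lambda}$. Integrals of these against $f\in C_c(\mathcal P)$ with Haar measure are written $U_\lambda(f)$ and $\alpha_f^\lambda$. One has

$$\|\alpha^\lambda_g\alpha^\lambda_f(A)-\alpha^\lambda_f(A)\|\le\|f(g^{-1}\cdot)-f\|_1\,\|A\|. \tag{1}$$

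The scaling algebra $\underline{\mathcal A}(\mathcal O)$ consists of all bounded functions $\lambda\mapsto\underline A_\lambda\in\mathcal A(\lambda\mathcal O)$ on $\mathbb R_+$ such that $\sup_\lambda\|\alpha_g^\lambda(\underline A_\lambda)-\underline A_\lambda\|\to0$ as $g\to1$.

The limit points for $\lambda\searrow0$ of the states $\underline A\mapsto(\Omega,\underline A_\lambda\Omega)$ are their limits along the ultrafilters $p$ on $\mathbb R_+$ which converge to $0$. Each such limit has a GNS representation $(\pi_p,\mathcal H_p,\Omega_p)$, carrying a continuous positive energy representation $U_p$ of $\mathcal P$ [2]. The limit net is

$$\mathcal A_p(\mathcal O)=\pi_p(\underline{\mathcal A}(\mathcal O)),\qquad \mathcal R_p(\mathcal O)=\mathcal A_p(\mathcal O)''.$$

Isomorphisms of nets preserve the local algebras and intertwine the Poincaré transformations. Theorem 1 holds whether this is required of the C\*-algebras or of the von Neumann algebras.

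The map $\pi_p(\underline A)\Omega_p\mapsto(\underline A_\lambda\Omega)_\lambda$ embeds $\mathcal H_p$ isometrically into the Hilbert space ultrapower $\mathcal H^p$. Since $e^{-\beta H}=\int dt\,k_\beta(t)e^{itH}$, where $k_\beta$ is the Poisson kernel, we have

$$\|U_p(f)\pi_p(\underline A)\Omega_p\|=\lim_p\|U_\lambda(f)\underline A_\lambda\Omega\|,\qquad \|e^{-\beta H_p}\pi_p(\underline A)\Omega_p\|=\lim_p\|e^{-\lambda\beta H}\underline A_\lambda\Omega\|. \tag{2}$$

As in [4], we measure phase space by $\varepsilon$-contents. The $\varepsilon$-content of a set of vectors is the supremum of the number of its elements with mutual distances larger than $\varepsilon$. Let $N_\lambda(\mathcal O,f,\varepsilon)$ and $M_\lambda(\mathcal O,\beta,\varepsilon)$ be the $\varepsilon$-contents of

$$U_\lambda(f)\,\mathcal A(\lambda\mathcal O)_1\Omega\qquad\text{and}\qquad e^{-\lambda\beta H}\mathcal A(\lambda\mathcal O)_1\Omega,$$

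respectively. By Kaplansky's theorem, $\mathcal A$ may be replaced by $\mathcal R$ here.

**Definition.** A net is *compact* if $N_1(\mathcal O,f,\varepsilon)<\infty$, and *asymptotically compact* if $\limsup_{\lambda\searrow0}N_\lambda(\mathcal O,f,\varepsilon)<\infty$, for all $\mathcal O$, $f$ and $\varepsilon>0$. The same conditions for $M$ are the *Haag–Swieca criterion* and the *asymptotic Haag–Swieca criterion*.

The two versions differ only in that $f$ also cuts off angular momentum. The following lemma relates them. Its analyticity argument is of a familiar kind in modular theory, cf. [9].

**Lemma 1.** *The (asymptotic) Haag–Swieca criterion implies (asymptotic) compactness. Under modular covariance the converse holds, and for all $\mathcal O$ and $\beta>0$*

$$\lim_{g\to1}\ \sup_{\lambda>0}\ \sup_{A\in\mathcal R(\lambda\mathcal O)_1}\|e^{-\lambda\beta H}(U_\lambda(g)-1)A\Omega\|=0. \tag{3}$$

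*Proof.* Convolution with $k_\beta$ along the time translations gives

$$\sup_\lambda\|U_\lambda(f)(1-e^{-\lambda\beta H})\|\le\|f-f*k_\beta\|_1\to0\quad(\beta\to0). \tag{4}$$

Hence $N_\lambda(\mathcal O,f,\varepsilon)\le M_\lambda(\mathcal O,\beta,\varepsilon/2\|f\|_1)$ for small $\beta$ and all $\lambda$. Conversely, (3) gives $M_\lambda(\mathcal O,\beta,\varepsilon)\le N_\lambda(\mathcal O,f,\varepsilon/2)$ whenever $f\ge0$ has integral 1 and is supported close to the identity.

It remains to prove (3). For translations it follows from the spectrum condition. Let $W$ be a wedge whose edge contains the origin, and let $L_t$ be its boosts. For $B\in\mathcal R(W)_1$, the function $t\mapsto U(L_t)B\Omega$ extends analytically, with bound 1, to a strip on one side of the real axis. For $B\in\mathcal R(-W)_1$ it extends to the other side.

Choose $a$ with $\mathcal O\pm a\subset\pm W$. For $A\in\mathcal R(\lambda\mathcal O)_1$ and either sign,

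$$F(t):=e^{-\lambda\beta H}U(L_t)A\Omega=e^{-\lambda\beta H}U(\mp\lambda L_ta)\cdot U(L_t)\,\alpha_{\pm\lambda a}(A)\Omega .$$

By the spectrum condition, the first factor extends to an analytic family of contractions on a disc $|t|<\tau$, where $\tau$ does not depend on $\lambda$. So $F$ extends to both half discs, hence to the disc, with bound 1. Schwarz's lemma yields $\|F(t)-F(0)\|\le2|t|/\tau$.

The generators of these boosts span a non-zero ideal of the Lorentz Lie algebra, hence all of it. Every $g$ near 1 is thus a product $g_1\cdots g_m$ of a fixed number of small translations and boosts, taken from a fixed finite family of one-parameter groups. Now write

$$U(g)-1=\sum_k(U(g_k)-1)\,U(g_{k+1}\cdots g_m)$$

and apply the preceding estimates to a slightly larger region. ∎

## 3 Classification of theories

Let $\mathfrak c$ denote the cardinality of the continuum.

**Theorem 1.** *For any net satisfying assumptions 1–3 there is the following alternative.*

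1. *The net is asymptotically compact. Then every limit net is compact and acts on a separable Hilbert space.*
2. *The net is not asymptotically compact. Then there are limit points $p,q$ with*
$$\dim\mathcal H_p=\mathfrak c,\qquad\dim\mathcal H_q=2^{\mathfrak c}.$$
*For a suitable double cone $\hat{\mathcal O}$, the algebra $\mathcal R_p(\hat{\mathcal O})$ has at most $\mathfrak c$ elements, while $\mathcal A_q(\hat{\mathcal O})$ has at least $2^{\mathfrak c}$. In particular, the scaling limit is degenerate.*

The counting in the second part adapts the classical computation of the size of regular ultrapowers [10, Sec. 4.3]. It applies because an operator that is admissible at one scale stays admissible on a whole interval of scales.

*Proof.* 1. Take $n$ vectors in $U_p(f)\mathcal A_p(\mathcal O)_1\Omega_p$ with mutual distances larger than $\varepsilon$. Lift the corresponding operators to $\underline{\mathcal A}(\mathcal O)_1$. By (2), $N_\lambda(\mathcal O,f,\varepsilon)\ge n$ for all $\lambda$ in some set belonging to $p$. Thus $n\le\limsup N_\lambda(\mathcal O,f,\varepsilon)$, and the limit net is compact.

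Let $\mathcal O$ run through an exhausting sequence of regions and $f$ through an approximate identity. This gives countably many relatively compact sets whose union is total in $\mathcal H_p$. So $\mathcal H_p$ is separable.

2. There are $\mathcal O,f,\varepsilon$ and scales $\lambda_n$ such that $2\lambda_{n+1}<\lambda_n$ and $N_{\lambda_n}(\mathcal O,f,\varepsilon)\ge2^n$. So there is a set $\mathcal B_n$ of $2^n$ operators $\alpha_f^{\lambda_n}(A)$, $A\in\mathcal A(\lambda_n\mathcal O)_1$, with

$$\|(B-B')\Omega\|>\varepsilon\qquad\text{for distinct }B,B'\in\mathcal B_n. \tag{5}$$

Let $\hat{\mathcal O}$ be a double cone centered at $0$ and containing $(\operatorname{supp}f)\mathcal O$. Consider the disjoint intervals $I_n=[\lambda_n,2\lambda_n]$. For $\lambda\in I_n$ and $B\in\mathcal B_n$ we have $B\in\mathcal A(\lambda\hat{\mathcal O})$ and, by (1),

$$\|\alpha_g^\lambda(B)-B\|\le\sup_{1\le\mu\le2}\|f(g_\mu^{-1}\cdot)-f\|_1 .$$

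The right side tends to $0$ as $g\to1$. Hence *every* function which takes values in $\mathcal B_n\cup\{0\}$ on $I_n$, and vanishes outside these intervals, belongs to $\underline{\mathcal A}(\hat{\mathcal O})$.

*Construction of $p$.* Let $p$ be a free ultrafilter containing the set $\{\lambda_n\}$. Label the elements of $\mathcal B_n$ by the subsets of $\{1,\dots,n\}$. For $X\subset\mathbb N$, let $\underline B^X$ take at $\lambda_n$ the value labelled by $X\cap\{1,\dots,n\}$, and let it vanish elsewhere. By (5), the $\mathfrak c$ vectors $\pi_p(\underline B^X)\Omega_p$ have mutual distances at least $\varepsilon$.

On the other hand, $\mathcal H^p$ has at most $\mathfrak c^{\aleph_0}=\mathfrak c$ elements. So $\dim\mathcal H_p=\mathfrak c$. By (RS), $\mathcal R_p(\hat{\mathcal O})$ has at most $\mathfrak c$ elements.

*Construction of $q$.* Both $I_n$ and the set of $n$-element subsets of $\mathbb R$ have cardinality $\mathfrak c$. Choose a bijection $\lambda\mapsto E_\lambda$ between them for each $n$. The sets

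$$S_x=\Big\{\lambda\in\bigcup_nI_n:\ x\in E_\lambda\Big\},\qquad x\in\mathbb R,$$

have the finite intersection property. Let $q$ be an ultrafilter containing all of them. The intersection of $m$ distinct sets $S_x$ lies in $\bigcup_{n\ge m}I_n$, so $q$ converges to $0$.

For each $\lambda\in I_n$, label the elements of $\mathcal B_n$ by the subsets of $E_\lambda$. For $X\subset\mathbb R$, let $\underline C^X_\lambda$ be the operator labelled by $X\cap E_\lambda$, and let $\underline C^X$ vanish outside the intervals. If $x$ belongs to exactly one of $X$ and $Y$, then (5) gives

$$\|(\underline C^X_\lambda-\underline C^Y_\lambda)\Omega\|>\varepsilon\qquad\text{for all }\lambda\in S_x.$$

So $\mathcal A_q(\hat{\mathcal O})\Omega_q$ contains $2^{\mathfrak c}$ vectors with mutual distances at least $\varepsilon$. Finally, $\mathcal H^q$ has at most $\mathfrak c^{\mathfrak c}=2^{\mathfrak c}$ elements. ∎

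**Corollary 1.** *The following conditions are equivalent, and they hold in every theory with a classical or quantum scaling limit:*

1. *the theory is asymptotically compact;*
2. *all limit nets are compact;*
3. *all limit Hilbert spaces are separable.*

*Under modular covariance they are also equivalent to the asymptotic Haag–Swieca criterion, and to the Haag–Swieca criterion for all limit nets.*

*Proof.* Compact nets have separable Hilbert spaces, as shown above, so the first assertion follows from Theorem 1. Under modular covariance, condition 1 is equivalent to the asymptotic Haag–Swieca criterion by Lemma 1. The latter passes to all limit nets by (2), as in the first part of the preceding proof. This in turn implies condition 2 by Lemma 1. ∎

In [4] the scaling algebra is defined by continuity under translations alone. The proof of Theorem 1 applies to that setting with $\mathbb R^d$ in place of $\mathcal P$, and (3) then requires no modular assumption. So the sufficient condition of [4] for scaling limits of Haag–Swieca type is also necessary, and it holds whenever the limit is unique.

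We do not claim that asymptotic compactness is sufficient for uniqueness.

## 4 Dilations and fixed points

Following [2, 3], a theory has a *unique vacuum structure* if the isomorphisms between its limit nets can be chosen to connect the vacuum states. We call a net *maximal* if $\mathcal A(\mathcal O)$ contains every element of $\mathcal R(\mathcal O)$ on which $\mathcal P$ acts norm continuously. Any net can be enlarged to a maximal one without changing its von Neumann algebras.

**Theorem 2.** *Let a theory have a quantum scaling limit with unique vacuum structure.*

1. *The maximal version of its limit net is isomorphic to each of its own scaling limits.*
2. *The limit net carries a strongly continuous unitary representation $D$ of $\mathbb R_+$ which fixes $\Omega_p$ and satisfies, for all convex regions $\mathcal O$,*
$$D(\mu)U_p(\Lambda,x)D(\mu)^*=U_p(\Lambda,\mu x),\qquad D(\mu)\mathcal R_p(\mathcal O)D(\mu)^*=\mathcal R_p(\mu\mathcal O).$$

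*Proof.* By Corollary 1 the limit net is compact and $\mathcal H_p$ is separable. The substitution $\underline A_\lambda\to\underline A_{\mu\lambda}$ identifies the limit along the ultrafilter $\mu p$ with the limit along $p$, rescaled by $\mu$. Uniqueness therefore provides, for each $\mu>0$, a unitary $V=V_\mu$ with

$$V\Omega=\Omega,\qquad VU(\Lambda,x)V^*=U(\Lambda,\mu x),\qquad V\mathcal R(\mathcal O)V^*=\mathcal R(\mu\mathcal O). \tag{6}$$

Here and in the rest of the proof we omit the index $p$.

1. With compactness in hand, one can argue as in [2, Sec. 5]. Let $\mathcal B$ be the maximal version of the limit net and let $\underline B\in\underline{\mathcal B}(\mathcal O)$. The operators $C_\lambda=V_\lambda^*\underline B_\lambda V_\lambda$ form a bounded family in $\mathcal R(\mathcal O)$ on which $\mathcal P$ acts equicontinuously. They are thus uniformly approximated by the operators $\alpha_f(C_\lambda)$. Hence the sets $\{C_\lambda\Omega\}$ and $\{C_\lambda^*\Omega\}$ are relatively compact.

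By (RS), $C_\lambda$ converges \*-strongly along any ultrafilter $q$ to an operator $\Phi(\underline B)\in\mathcal B(\mathcal O)$. So $\Phi$ is a homomorphism. It intertwines the Poincaré transformations, and $(\Omega,\Phi(\cdot)\Omega)$ is the limit state along $q$. It maps $\underline{\mathcal B}(\mathcal O)$ onto $\mathcal B(\mathcal O)$, as the functions $\underline B_\lambda=V_\lambda BV_\lambda^*$ show. Thus $\Phi$ is the GNS representation of the limit state and gives the required isomorphism.

2. Let $\mathcal R^+(\mathcal O)$ be the intersection of all $\mathcal R(\mathcal O')$ with $\mathcal O'\supset\overline{\mathcal O}$. Let $\mathcal G$ be the group of pairs $(V,\mu)$ satisfying (6) with $\mathcal R^+$ in place of $\mathcal R$. With the strong topology it is a metrizable group, and it contains all $(V_\mu,\mu)$.

We claim that any sequence $(V_n,\mu_n)$ in $\mathcal G$ with $\mu_n\to\mu>0$ has a convergent subsequence. For $A\in\mathcal R(\mathcal O)_1$ we have

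$$V_nU(f)A\Omega=U(f_n)\,V_nAV_n^*\Omega .$$

The rescaled functions $f_n$ converge in $L^1$ to an element of $C_c(\mathcal P)$, and the operators $V_nAV_n^*$ lie in the unit ball of a fixed local algebra. By compactness these vectors have a convergent subsequence. The same holds for $V_n^*$.

A diagonal argument gives a subsequence converging \*-strongly to a unitary $V$, which satisfies the first two relations in (6). If $\mathcal O'\supset\mu\overline{\mathcal O}$, then $V_n\mathcal R^+(\mathcal O)V_n^*\subset\mathcal R(\mathcal O')$ for large $n$. Hence $V\mathcal R^+(\mathcal O)V^*\subset\mathcal R^+(\mu\mathcal O)$. The same argument for $V^*$ gives equality, which proves the claim.

So $\mathcal G$ is locally compact and $\sigma$-compact, and its projection onto $\mathbb R_+$ is open. One-parameter subgroups of a quotient of a locally compact group can be lifted [11, Sec. 4.15]. This yields $D$, acting covariantly on $\mathcal R^+$.

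Finally let $\mathcal O$ be convex. Dilations by $\mu<1$ about a point of $\mathcal O$ map $\mathcal R^+(\mathcal O)$ into $\mathcal R(\mathcal O)$. Letting $\mu\nearrow1$ gives $\mathcal R^+(\mathcal O)=\mathcal R(\mathcal O)$. ∎

In particular, all ultraparticles in $\mathcal H_p$ are massless. A positive eigenvalue of the mass operator would, by (6), produce uncountably many orthogonal eigenvectors in a separable space.

We also obtain the converse of the fixed point theorem of [2].

**Corollary 2.** *A maximal net admitting unitaries (6) for all $\mu>0$ has a non-degenerate scaling limit if and only if it is compact. In that case it is isomorphic to its scaling limit.*

*Proof.* The contents $N_\lambda$ do not depend on $\lambda$. Apply Theorem 1 and the proof of the first part of Theorem 2. ∎

Thus, as nets of von Neumann algebras, the quantum scaling limits with unique vacuum structure are exactly the non-trivial compact nets admitting unitaries (6).

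## 5 Sequences of scales

One may wish to admit only *sequential* limits, that is, limit points of the states along sequences $\lambda_n\to0$. We call two limits *equivalent* if some unitary connects their vacuum vectors, their Poincaré representations and their von Neumann algebras of double cones.

The model is built from independent massless free scalar fields $\phi_v$ in $d=4$. The label $v$ runs through the symbols $i$, $j'$ (with $i,j\in\mathbb N$) and $ij$ (with $i<j$). Let $\mathcal F(\mathcal O)$ be the von Neumann algebras generated by these fields on Fock space, and let $\gamma_v$ be the sign change of $\phi_v$. Let $G$ be the compact group of sign changes $\phi_v\to\sigma_v\phi_v$ with

$$\sigma_i\,\sigma_{j'}\,\sigma_{ij}=1\qquad\text{for all }i<j .$$

Put $\mathcal R(\mathcal O)=\mathcal F(\mathcal O)^G$, acting on the space $\mathcal H$ of $G$-invariant vectors, and let $\mathcal A$ be the corresponding maximal net.

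This net satisfies assumptions 1–3 and is covariant under the dilations $D(\mu)$. It is not compact: for suitable $f$ and $h$, the components of $U(f)\cos\phi_v(h)\Omega$ orthogonal to $\Omega$ are mutually orthogonal and have the same non-zero norm. Its scaling limit is therefore degenerate.

**Theorem 3.** *The sequential scaling limits of this net are all equivalent if and only if the continuum hypothesis holds.*

So the sequential version of Theorem 1 fails under the continuum hypothesis, and the sequential classification of this net is independent of ZFC. Similar phenomena are known for ultrapowers of operator algebras [12, 13] and for asymptotic cones [14]. The last step of our proof adapts the gap argument of Farah, Hart and Sherman [13]. The additional task here is to exhibit an order relation using only local observables of limited energy.

We write $\mathcal O_r=\{|x_0|+|\mathbf x|<r\}$, and $X^\#$ stands for both $X$ and $X^*$. Let $p$ be a free ultrafilter on $\mathbb N$. A function $\nu:\mathbb N\to\mathbb N$ is called *infinite* if $\lim_p\nu=\infty$. We shall use the following principle.

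**(Overspill)** Given sets $S_1,S_2,\ldots\in p$, there is an infinite $\nu$ such that, for $p$-almost all $n$, one has $n\in S_m$ for all $m\le\nu(n)$.

Indeed, let $\nu(n)$ be the largest $m\le n$ with $n\in S_1\cap\dots\cap S_m$, whenever there is one.

### Description of the limits

Conjugation with $D(\lambda_n)$ identifies a sequential limit with the net obtained from the bounded, $\mathcal P$-equicontinuous sequences in $\mathcal A(\mathcal O)$ and the state $\lim_p(\Omega,A_n\Omega)$. It therefore depends only on $p$.

We regard $\mathcal H_p$ as a subspace of $\mathcal H^p$. Any bounded sequence of operators $X=(X_n)$ defines an operator $X^p$ on $\mathcal H^p$. We call $X$ *tame* if

$$\lim_{s\searrow0}\lim_p\|(1-e^{-sH})X_n^\#\Omega\|=0 .$$

**Lemma 2.** *$\mathcal R_p(\mathcal O_r)_1$ consists exactly of the restrictions to $\mathcal H_p$ of the operators $X^p$ with $X$ a tame sequence in $\mathcal R(\mathcal O_r)_1$. Moreover, $\mathcal R_p(\mathcal O_r)$ is generated by the algebras $\mathcal R_p(\mathcal O_{r'})$ with $r'<r$.*

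*Proof.* The free fields are modular covariant. The modular groups of their forward and backward light cones are the dilations, with opposite orientations [16]. The proof of Lemma 1, with these cones in place of the wedges, shows that (3) also holds for dilations.

For any sequence $X$ in $\mathcal R(\mathcal O_r)_1$ put

$$X_n^{(k)}=\alpha_{f_k}\big(D(\mu_k)X_nD(\mu_k)^*\big).$$

Here $\mu_k\nearrow1$, and $f_k\ge0$ is an approximate identity with supports so small that $X^{(k)}$ is localized in some $\mathcal O_{r'}$ with $r'<r$. Each sequence $X^{(k)}$ is equicontinuous. By (3),

$$\lim_k\ \sup_n\|e^{-sH}(X_n^{(k)}-X_n)^\#\Omega\|=0\qquad(s>0). \tag{7}$$

Transformations close to the identity at most double the energy. So for large $k$,

$$\|(1-e^{-sH})X_n^{(k)\#}\Omega\|\le\|(1-e^{-2sH})X_n^\#\Omega\|.$$

If $X$ is tame, this and (7) give $(X^{(k)})^p\Omega\to X^p\Omega$, and likewise for the adjoints. By locality and (RS), $(X^{(k)})^p\to X^p$ strongly on $\mathcal H_p$. So $X^p$ leaves $\mathcal H_p$ invariant, and its restriction lies in the algebra generated by the $\mathcal R_p(\mathcal O_{r'})$.

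Conversely, let $T\in\mathcal R_p(\mathcal O_r)_1$. Kaplansky's theorem gives equicontinuous sequences $Y^{(m)}$ in $\mathcal A(\mathcal O_r)_1$ with $\|(\pi_p(Y^{(m)})-T)^\#\Omega\|<2^{-m}$. By overspill there is an infinite $\nu$ such that

$$\|(Y_n^{(l)}-Y_n^{(m)})^\#\Omega\|<2^{1-l}\qquad\text{for }l\le m\le\nu(n).$$

The sequence $X_n=Y_n^{(\nu(n))}$ then satisfies $(X^p)^\#\Omega=T^\#\Omega\in\mathcal H_p$. Hence it is tame, and $X^p$ restricts to $T$ by (RS). ∎

### Uniqueness under the continuum hypothesis

Consider the first order structure with sorts $\mathbb C$, $\mathcal H$ and $\mathcal B(\mathcal H)$. Equip it with:

- the algebraic operations, the scalar product, the norms and the order of $\mathbb R$;
- predicates for $\mathcal R(\mathcal O_r)$, with $r$ rational;
- constants for $\Omega$, for $e^{-H/l}$ with $l\in\mathbb N$, and for $U(g)$ with $g$ in a countable dense subset of $\mathcal P$.

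This structure has cardinality $\mathfrak c$ and a countable language. Under the continuum hypothesis, its ultrapowers by free ultrafilters $p,q$ on $\mathbb N$ are saturated, elementarily equivalent and of cardinality $\aleph_1$. They are therefore isomorphic [10, Sec. 6.1].

An isomorphism fixes the rational numbers and preserves the order, so it preserves boundedness, standard parts and tameness. It thus induces a unitary $\mathcal H^p\to\mathcal H^q$. By Lemma 2, this unitary maps $\mathcal H_p$ onto $\mathcal H_q$ and $\mathcal R_p(\mathcal O_r)$ onto $\mathcal R_q(\mathcal O_r)$, first for rational and then for all $r$. It fixes the vacuum and, by continuity, intertwines $U_p$ and $U_q$. Covariance extends the statement to all double cones. This proves one half of Theorem 3.

### An order relation among the observables

**Lemma 3.** *Let $Y=Y^*\in\mathcal F(\mathcal O_r)$, and suppose that $Y\Omega$ has no components with fewer than four particles. Then $\|e^{-\beta H}Y\Omega\|\le(r/\beta)^4\|Y\Omega\|$.*

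*Proof.* Approximate $Y$ strongly by self-adjoint linear combinations of Weyl operators, expand, and project onto the states with at least four particles. This shows that $Y\Omega$ is a limit of real linear combinations $\xi$ of vectors

$$:\!\phi_{v_1}(h_1)\cdots\phi_{v_k}(h_k)\!:\Omega,\qquad k\ge4,$$

with real test functions supported in $\mathcal O_r$.

The function $w(t)=(\xi,e^{itH}\xi)$ is a real linear combination of products of at least four factors of the form

$$\frac1{4\pi^2}\int\!\!\int\frac{h(x)h'(y)\,dx\,dy}{|\mathbf x-\mathbf y|^2-(t+y_0-x_0)^2},\qquad\operatorname{Im}t>0 .$$

Each factor is analytic outside $[-2r,2r]$, real on the rest of the real axis, and $O(t^{-2})$ at infinity. Moreover $|w|\le\|\xi\|^2$ in the upper half plane and, by reflection, in the lower one. Schwarz's lemma in the variable $2r/t$ gives $|w(t)|\le(2r/|t|)^8\|\xi\|^2$. Put $t=2i\beta$. ∎

The massless free field has the split property, so there is a $\gamma_v$-invariant type I factor between its algebras of $\mathcal O_2$ and $\mathcal O_3$ [17]. Hence there is an even self-adjoint unitary $u_v$, built from $\phi_v$ in $\mathcal O_3$, which implements $\gamma_v$ on $\mathcal F(\mathcal O_2)$. We take the $u_v$ to be copies of a single operator. They lie in $\mathcal R(\mathcal O_3)$, and every sequence of them is tame.

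For self-adjoint $a,b\in\mathcal R(\mathcal O_3)_1$ define

$$T_{a,b}(Y)=Y-aYa-bYb+abYba,$$

$$\psi(a,b)=\sup\big\{\|e^{-\beta H}\,T_{a,b}(\alpha_f(X))\,\Omega\|:\ X\in\mathcal R(\mathcal O_1),\ \|X\|\le1\big\}.$$

Here $f\ge0$ has integral 1, and $(\operatorname{supp}f)\mathcal O_1\subset\mathcal O_2$.

**Lemma 4.** *One can fix $\beta$, $f$ and $c>0$ such that*

$$\psi(u_i,u_{j'})\le c\quad(i\ge j),\qquad\psi(u_i,u_{j'})\ge3c\quad(i<j).$$

*Proof.* On $\mathcal F(\mathcal O_2)$ we have $T_{u_i,u_{j'}}=(1-\gamma_i)(1-\gamma_{j'})$. The vectors in question are thus $G$-invariant and odd in both $\phi_i$ and $\phi_{j'}$.

In a $G$-invariant state, the set of labels with odd occupation number is a sum modulo 2 of triples $\{k,l',kl\}$ with $k<l$. Each triple used contributes its own label $kl$. If such a set contains $i$ and $j'$ and has at most three elements, it must therefore be the single triple $\{i,j',ij\}$, so $i<j$.

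For $i\ge j$, Lemma 3 consequently applies to the real and imaginary parts of $T_{u_i,u_{j'}}(\alpha_f(X))$. Each has norm at most 4, which gives $\psi(u_i,u_{j'})\le c:=8(2/\beta)^4$.

For $i<j$, take

$$X=\sin\phi_i(h)\,\sin\phi_{j'}(h)\,\sin\phi_{ij}(h),$$

with $h$ real, supported in $\mathcal O_1$, and $\int h\ne0$. This operator is $G$-invariant, and $T_{u_i,u_{j'}}(\alpha_f(X))=4\alpha_f(X)$. The one-particle component of $\sin\phi(h)\Omega$ is a non-zero multiple of $\phi(h)\Omega$, and $\beta\|e^{-\beta H}\phi(h)\Omega\|$ has a positive limit as $\beta\to\infty$. So $\|e^{-\beta H}X\Omega\|\ge\mathrm{const}\cdot\beta^{-3}$ for large $\beta$.

Fix $\beta$ so large that $4\|e^{-\beta H}X\Omega\|>3c$. Then choose $f$ so concentrated that the inequality persists for $\alpha_f(X)$. Neither choice depends on $i,j$. ∎

Define $\psi_p$ by the same formula in the limit net. Let $a,b$ be represented by tame self-adjoint sequences $(a_n),(b_n)$, as in Lemma 2. We claim that

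$$\psi_p(a,b)=\lim_p\psi(a_n,b_n). \tag{8}$$

For any sequence $X$ in the unit ball of $\mathcal R(\mathcal O_1)$, the sequence $\alpha_f(X)$ is equicontinuous. The right side of (8) is the supremum, over all such $X$, of

$$\|e^{-\beta H_p}\,T_{a,b}(\pi_p(\alpha_f(X)))\,\Omega\|.$$

By (7), (4) and (RS), $\pi_p(\alpha_f(X^{(k)}))\to\pi_p(\alpha_f(X))$ strongly. So the supremum may be restricted to tame sequences. For tame $X$, the same approximation shows that $\pi_p(\alpha_f(X))=\alpha_f(X^p|\mathcal H_p)$. Lemma 2 now gives (8).

### Inequivalent limits if the continuum hypothesis fails

Let $\kappa(p)$ be the least cardinality of a family of infinite functions such that every infinite function dominates some member of the family modulo $p$. If the continuum hypothesis fails, there are free ultrafilters on $\mathbb N$ with $\kappa(p)=\aleph_1$ and $\kappa(q)=\aleph_2$. This is a theorem of Dow and Shelah [15], also used in [13].

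Consider the following property of a limit net. It is invariant under equivalence. All operators in it are self-adjoint contractions in the limit algebra of $\mathcal O_3$, and $\psi$, $H$ refer to the limit net.

**(P)** Let $a_m$, $b_k$ ($m,k\in\mathbb N$) and $\tilde b_\iota$ ($\iota<\omega_1$) be given such that

- $\varepsilon_l:=\sup_m\|(1-e^{-H/l})a_m\Omega\|\to0$ as $l\to\infty$;
- $\psi(a_m,b_k)\le c$ for $m\ge k$;
- $\psi(a_m,\tilde b_\iota)\ge3c$ for all $m,\iota$.

Then there is an $a$ with $\psi(a,b_k)\le c$ for all $k$ and $\psi(a,\tilde b_\iota)\ge3c$ for all $\iota$.

*The limit along $q$ has property (P).* Choose tame representing sequences. By (8) and overspill there is an infinite $\nu_*$ such that, for $k,l\le m\le\nu_*(n)$,

$$\psi(a_{m,n},b_{k,n})\le c+\tfrac1m,\qquad\|(1-e^{-H/l})a_{m,n}\Omega\|\le\varepsilon_l+\tfrac1m .$$

Likewise, for each $\iota$ there is an infinite $\nu_\iota$ such that $\psi(a_{m,n},\tilde b_{\iota,n})\ge3c-\frac1m$ for $m\le\nu_\iota(n)$.

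Since $\kappa(q)>\aleph_1$, some infinite $\nu$ lies below $\nu_*$ and all $\nu_\iota$ modulo $q$. The sequence $(a_{\nu(n),n})_n$ is tame. By Lemma 2 and (8), it defines the required $a$.

*The limit along $p$ does not have property (P).* Let $\nu_\iota$, $\iota<\omega_1$, be a family as in the definition of $\kappa(p)$. Represent $a_m$ and $b_k$ by the constant sequences $u_m$ and $u_{k'}$, and $\tilde b_\iota$ by $(u_{\nu_\iota(n)'})_n$. The hypotheses of (P) hold by Lemma 4 and (8).

Suppose that $a$ exists, and represent it by a tame sequence $(a_n)$. By overspill there is an infinite $\nu$ with $\psi(a_n,u_{k'})\le2c$ for all $k\le\nu(n)$. Some $\nu_\iota$ lies below $\nu$ modulo $p$. Then (8) gives $\psi_p(a,\tilde b_\iota)\le2c$, a contradiction.

The two limits are therefore inequivalent, and Theorem 3 is proved. ∎

## 6 Illustrations

Theorem 1 allows one to establish degeneracy without computing any limit theory.

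**The Schwinger model.** Its observables are generated by a free scalar field $\phi$ of mass $m>0$ in $d=2$, cf. [1, 3]. Take a real test function $h$ supported in $\mathcal O$ with $\int h\neq0$, and put

$$W_{s,\lambda}=\exp\Big(is\int dx\,h(x)\phi(\lambda x)\Big),\qquad0\le s\le1 .$$

Let $\langle\cdot,\cdot\rangle_\lambda$ be the one-particle scalar product for mass $\lambda m$. Its measure is $dk_1/4\pi k_0$ on the mass shell, so $\|h\|_\lambda\to\infty$ as $\lambda\searrow0$. For $s\ne s'$ it follows that

$$|(W_{s,\lambda}\Omega,W_{s',\lambda}\Omega)|=e^{-(s-s')^2\|h\|_\lambda^2/2}\to0 .$$

The function $h_g-h$, where $h_g=h\circ g^{-1}$, has vanishing integral. Its Fourier transform is therefore bounded by $\eta(g)|k|(1+|k|)^{-3}$, where $|k|$ is the Euclidean norm and $\eta(g)\to0$ as $g\to1$.

On the mass shell $|k|\le\sqrt2\,k_0$. Hence $\|h_g-h\|_\lambda$ and $\langle h,h_g-h\rangle_\lambda$ tend to $0$ as $g\to1$, uniformly in $\lambda$. By the Weyl relations, $U_\lambda(g)W_{s,\lambda}\Omega\to W_{s,\lambda}\Omega$ uniformly in $s$ and $\lambda$.

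Choose $f$ such that $\|(U_\lambda(f)-1)W_{s,\lambda}\Omega\|\le1/4$ for all $s,\lambda$. Since $\sqrt2-1/2>1/2$, we get $N_\lambda(\mathcal O,f,1/2)\to\infty$. *The Schwinger model thus has a degenerate scaling limit* in the sense of the classification in [1]. The limits are distinguished here by their size; the argument does not say that they differ in particle content.

**Towers of free fields.** Consider infinitely many independent free scalar fields $\phi_k$ in $d=4$, with arbitrary masses $m_k$. Let $h$ be as above, and let $f\ge0$ have integral 1. The vectors

$$U_\lambda(f)\,\sin\Big(\lambda\int dx\,h(x)\phi_k(\lambda x)\Big)\Omega$$

are mutually orthogonal, since they are odd under different sign changes. Their one-particle components have norm $e^{-\|h\|^2/2}\,\|\int dg\,f(g)h_g\|$, where the norms are those for mass $\lambda m_k$.

As $\lambda\searrow0$, this expression converges to its massless value, which is positive and independent of $k$. So $N_\lambda(\mathcal O,f,\varepsilon)\to\infty$ for small $\varepsilon$, and *the scaling limit is degenerate for every choice of the masses*.

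For rapidly increasing positive masses these theories have a mass gap and satisfy the nuclearity condition at each fixed scale [18]. The number of species below a given energy may grow as slowly as one likes. A strong violation of phase space conditions is therefore not needed for degeneracy.
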